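# A short proof of the Hsu–Lie theorem on the resonant Carleson–Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu and Lie proved that the degree one resonant Carleson–Radon transform along the paraboloid is bounded on $L^p$ for $1<p<\infty$, in every dimension. We give a short proof of the full theorem. It uses no trees and no mass or energy selection algorithm, and it does not assume Carleson's theorem or any variant of it. The kernel needs only one derivative.

## 1. Introduction

Let $D\ge1$, $X(t)=(t,|t|^2)$ for $t\in\mathbb R^D$, and $e(s)=e^{2\pi is}$. Let $K\in C^1(\mathbb R^D\setminus\{0\})$ satisfy
$$|K(t)|\le |t|^{-D},\qquad |\nabla K(t)|\le |t|^{-D-1},\qquad \int_{r_1<|t|\le r_2}K=0\quad(0<r_1<r_2).$$
For a subspace $V\subset\mathbb R^{D+1}$ put
$$CR^*_Vf(x)=\sup_{a\in V}\ \sup_{0<r_1<r_2}\Big|\int_{r_1<|t|\le r_2}f(x-X(t))\,e(a\cdot X(t))\,K(t)\,dt\Big|.$$

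**Theorem.** *Suppose $V$ is orthogonal to a nonzero vector of $\mathbb R^D\times\{0\}$. Then $\|CR_V^*f\|_p\le C_{D,p}\|f\|_p$ for all $1<p<\infty$ and all Schwartz functions $f$.*

### Previous results

Pierce and Yung [PY] introduced Carleson operators along the paraboloid and treated non-resonant phases for $D\ge2$. See [Zha, Zhu] for recent extensions. Non-resonant planar cases are due to Beltran, Guo and Hickman [BGH] and to Hsu and Lie [HL1].

Becker [Be] proved the theorem for smoother kernels when $D\ge2$, $\frac{D^2+4D+2}{(D+1)^2}<p<2(D+1)$, and $V$ is either $\{0\}^D\times\mathbb R$ or a proper subspace of $\mathbb R^D\times\{0\}$. He noted that this already implies the Carleson–Hunt theorem.

The full statement, for kernels with sufficiently many derivatives, is the main result of Hsu and Lie [HL2, Theorems 1.1 and 1.2]. To my knowledge theirs is the only previous proof. It uses tiles at several resolutions, tree estimates, mass and energy selection, and a wave packet analysis with a sparse–uniform dichotomy. For $D\ge2$ it needs a second tree and energy theory.

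### What is new

The contribution is the proof, which is the same in all dimensions and also covers $C^1$ kernels. It has two independent parts.

* **Many scales (Section 2).** We truncate the *values* of the local Fourier coefficients of $f$. At amplitude $\delta$, a convexity inequality bounds the variance by $O(\delta)$, and Bessel's inequality shows that only $\delta^{-O(1)}$ frequencies matter. A union bound finishes the estimate. The same argument carries a single-scale gain through the sum over scales.
* **One scale (Section 3).** The only oscillatory estimate needed is planar. It follows from Plancherel's theorem and a $5\times5$ Cauchy determinant.

Section 4 combines them.

### Results used

We use textbook tools: the Hardy–Littlewood and Doob maximal inequalities, the Calderón–Zygmund decomposition, and Riesz–Thorin and restricted-type Marcinkiewicz interpolation. We also use two classical facts about unmodulated positive operators, both of which are used in [HL2] as well.

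* **(F1)** [SW], [St, Ch. XI]. The operator $M_{\rm par}f(x)=\sup_{r>0} r^{-D}\int_{|t|\le r}|f(x-X(t))|\,dt$ is bounded on $L^p$ for $p>1$.
* **(F2)** [Li]. Convolution with arc length on a compact arc of a parabola maps $L^{3/2}(\mathbb R^2)$ to $L^3(\mathbb R^2)$.

### Credit for ideas

Sorting local Fourier coefficients by size, and playing Bessel's inequality against exponential estimates, goes back to Carleson [Ca] and Hunt [Hu]. Averaging over dyadic grids is as in [Pe]. Lemma 4 is a relative of Burkholder's estimate for stopped martingales [Bu]. Lemma 5 combines the John–Nirenberg argument with an inequality of the type in [CWW, BT], which we use as in [GHS].

From [HL1, HL2] I take the plan of playing a logarithmic loss against a power gain, and of reducing the gain to a sublevel set estimate by linearizing the parabola. Lemma 7 is a version of their sublevel set lemma. Its first Cauchy–Schwarz step is theirs.

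### Notation

Constants may depend on $D$ and $p$. Write $x=(x_0,x',x_D)$ and $t=(t_0,t')$, where $x'$ and $t'$ are absent if $D=1$. Put $e_a(x)=e(a\cdot x)$ and
$$Q_k=[0,2^k)^D\times[0,4^k),\qquad B_k=[-2^k,2^k]^D\times[-4^k,4^k],$$
$$|a|_k=\max(2^k|a_0|,\dots,2^k|a_{D-1}|,4^k|a_D|).$$

The *dyadic boxes* $Q$ of scale $k(Q)=k$ are the lattice translates of $Q_k$ that tile $\mathbb R^{D+1}$. Let $E_k$ be the operator of averaging over these boxes, and let $\Delta_k=E_k-E_{k+1}$. Let $f^*(x)$ be the supremum over $k$ of the averages of $|f|$ on $x+B_k$. Finally, put
$$\Lambda_k=|Q_k|^{-2}\,1_{Q_k}*1_{-Q_k},\qquad \theta_k=\Lambda_k-\Lambda_{k+1}.$$
The following facts are immediate.

* **(P1)** $\Lambda_k$ is a probability density supported in $B_k$, and $\|\Lambda_k(\cdot-y)-\Lambda_k\|_1\lesssim2^{s-k}$ for $y\in B_s$.
* **(P2)** $\Lambda_{k+1}=\pi_k*\Lambda_k$ for a finitely supported probability measure $\pi_k$ with $\pi_k(\{0\})=2^{-D-2}$. Indeed, $Q_{k+1}$ consists of $2^{D+2}$ translates of $Q_k$.
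* **(P3)** If $k\le n$, then $\Lambda_k*g$ is the average of $\tau_{-y}E_k\tau_yg$ over $y\in Q_n$, where $\tau_y$ denotes translation.

## 2. Many scales

Fix integers $m\ge1$ and $|j|<m$, and a finite set $A\subset\mathbb R^{D+1}$. Fix kernels $\nu_k$, finitely many of them nonzero, with
$$\|\nu_k\|_1\le1,\qquad \operatorname{supp}\nu_k\subset B_{k+m}.$$
Throughout this section $|f|\le1_F$ with $|F|<\infty$, and $I$ ranges over intervals of integers. Define
$$\mathcal Cf=\max_{a\in A}\max_I\Big|\sum_{k\in I}\Delta_k\big(\nu_k*\theta_{k+j}*(e_af)\big)\Big|.$$

**Proposition 1.** *Let $1<p<\infty$.*

*(a) We have $\|\mathcal Cf\|_p\lesssim m^{3/2}|F|^{1/p}$.*

*(b) Suppose that $2^{-m/2}\le\gamma\le1$ and*
$$\sum_k\Big\|\max_{a\in A}|\nu_k*(e_af)|\Big\|_2^2\lesssim\gamma^4|F|.$$
*Then $\|\mathcal Cf\|_p\lesssim m^{5/2}\gamma^{c_p}|F|^{1/p}$ for some $c_p>0$.*

### Truncating amplitudes

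For $z\in\mathbb C$, let $h_\delta(z)$ be the point nearest to $z$ in the disc $\{|w|\le\delta\}$. Below, $h$ is one of the maps $h_\delta$ or a difference of two of them. Thus $h$ is $2$-Lipschitz and commutes with rotations of $\mathbb C$. Put $u_k^a=\Lambda_{k+j}*(e_af)$ and
$$d_k^a[h]=\Delta_k\Big(\nu_k*\big(h(u_k^a)-h(u^a_{k+1})\big)\Big),\qquad \mathcal C[h]=\max_{a\in A}\max_I\Big|\sum_{k\in I}d_k^a[h]\Big|.$$
Then $\mathcal C[h]$ is subadditive in $h$. Since $|u_k^a|\le1$, we have $\mathcal Cf=\mathcal C[h_1]$.

The value $d_k^a[h](x)$ depends only on $f$ in $x+B_{k+m+2}$. On that set, $e_af$ differs from $e_{a-\xi}(x)\,e_\xi f$ by $O(|a-\xi|_{k+m})$. The two properties of $h$ therefore give
$$\big|d_k^a[h](x)-e_{a-\xi}(x)\,d_k^\xi[h](x)\big|\lesssim|a-\xi|_{k+m}.\tag{1}$$

For a dyadic box $R$ and a single frequency $\xi\in A$, define the martingale maximal function
$$M_{R,\xi}[h]=1_R\max_{I\subset(-\infty,k(R))}\Big|\sum_{k\in I}d_k^\xi[h]\Big|.$$

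### Few frequencies matter

Fix a finite range of scales and $0<\delta\le1$. Call a pair $(Q,a)$ *heavy* if $Q$ is a dyadic box with scale in that range, $a\in A$, and $|\int_Qe_af|>\delta|Q|$. There are finitely many heavy pairs. Put $J=\lceil4\delta^{-2}\rceil$, and say that $(R,\xi)$ *covers* $(Q,a)$ if $Q\subset R$ and $|a-\xi|_{k(Q)}\le J$.

**Lemma 2.** *There is a family of heavy pairs $(R,\xi)$ that covers every heavy pair and satisfies $\sum|R|\le4\delta^{-2}|F|$.*

*Proof.* Go through the heavy pairs in order of decreasing scale. Select a pair unless an earlier selected pair covers it.

The *depth* of a selected pair $(R,\xi)$ is the number of earlier selected pairs whose box contains $R$. Pairs of equal depth $n$ have disjoint boxes, and the unions $U_n$ of these boxes decrease in $n$. Let $S_r=\sum_{rJ\le n<(r+1)J}|U_n|$.

Let $g=\sum c_{R,\xi}1_Re_\xi$, summed over the pairs of depth in $[rJ,(r+1)J)$. Choose the unimodular constants $c_{R,\xi}$ so that $\int fg\ge\delta S_r$. For each pair $(R,\xi)$ in this sum, fewer than $J$ earlier pairs $(R',\xi')$ in the sum have $R'\cap R\ne\emptyset$. For these, $R\subset R'$ and $|\xi-\xi'|_{k(R)}>J$, so $|\int_Re_{\xi-\xi'}|\le|R|/(\pi J)$. Hence $\|g\|_2^2\le2S_r$, and Cauchy–Schwarz gives
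$$S_r\le2\delta^{-2}\int_{U_{rJ}}|f|^2.$$
So $S_0\le2\delta^{-2}|F|$. For $r\ge1$ we get $S_r\le2\delta^{-2}|U_{rJ}|\le2\delta^{-2}S_{r-1}/J\le S_{r-1}/2$. Sum over $r$. ∎

**Lemma 3.** *Let $n\ge1$ and suppose $h(z)=0$ for $|z|\le2^{-n}$. There is a finite family $\mathcal R$ of pairs $(R,\xi)$, with $\xi\in A$ and $\sum_{\mathcal R}|R|\le2^{C(m+n)}|F|$, such that pointwise*
$$\mathcal C[h]\lesssim(m+n)\max_{k,a}|d_k^a[h]|+\max_{\mathcal R}M_{R,\xi}[h]+2^{-n}.$$

*Proof.* Put $L=m+n$ and let $C_0$ be a large integer constant. Apply Lemma 2 with $\delta=2^{-n-1}$ and a range of scales containing $k-L-C_0$ whenever $\nu_k\neq0$. For each selected pair $(R_0,\xi)$, put into $\mathcal R$ all $(R,\xi)$ such that $k(R)=k(R_0)$ and $R$ meets $R_0+B_{k(R_0)+2L+C_0+2}$. The bound on $\sum_{\mathcal R}|R|$ follows.

Fix $x$ and $a$. Let $k_1$ be the largest $k$ with $d_k^a[h](x)\ne0$; if there is none, there is nothing to prove. Then $|\Lambda_l*(e_af)(y)|>2^{-n}$ for some $l$ and $y$ with $|l-k_1|\le m$ and $y\in x+B_{k_1+m+1}$.

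Put $s=k_1-L-C_0$. By (P1), applying $E_s$ changes the function $\Lambda_l(y-\cdot)$ by at most $2^{-n-1}$ in $L^1$. Hence $|\Lambda_l*E_s(e_af)(y)|>2^{-n-1}$. So there is a heavy pair $(Q,a)$ with $k(Q)=s$ such that $Q$ meets $x+B_{k_1+m+2}$. This pair is covered, so there is $(R,\xi)\in\mathcal R$ with
$$x\in R,\qquad k(R)\ge s,\qquad|a-\xi|_s\lesssim4^n.$$

In a sum $\sum_{k\in I}d_k^a[h](x)$, only $O(L)$ nonzero terms have $k>s-4L$. In the other terms use (1) to replace $a$ by $\xi$. The total error is $\lesssim\sum_{k\le s-4L}2^{k+m-s}4^n\lesssim2^{-n}$. The factor $e_{a-\xi}(x)$ does not depend on $k$, so the resulting sum is at most $M_{R,\xi}[h](x)$ in modulus. ∎

### One frequency

**Lemma 4.** *For $g\in L^1$,*
$$\sum_k\|h_\delta(\Lambda_k*g)-h_\delta(\Lambda_{k+1}*g)\|_2^2\lesssim\delta\|g\|_1.$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$ and let $\Phi(z)=\max_{|w|\le\delta}(w\cdot z-\frac12|w|^2)$. Then $0\le\Phi(z)\le\delta|z|$, and the maximum is attained at $w=h_\delta(z)$. For any $|w|\le\delta$, convexity of the disc gives
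$$\Phi(z)-\big(w\cdot z-\tfrac12|w|^2\big)=\tfrac12|z-w|^2-\tfrac12|z-h_\delta(z)|^2\ge\tfrac12|h_\delta(z)-w|^2.$$
With $w=h_\delta(z')$ this reads
$$\tfrac12|h_\delta(z)-h_\delta(z')|^2\le\Phi(z)-\Phi(z')-h_\delta(z')\cdot(z-z').$$

Put $u_k=\Lambda_k*g$. Take $z=u_k(x-y)$ and $z'=u_{k+1}(x)$, and integrate against $d\pi_k(y)$. By (P2) the linear term vanishes. Keeping only $y=0$ on the left, we get
$$|h_\delta(u_k)-h_\delta(u_{k+1})|^2\lesssim\pi_k*\Phi(u_k)-\Phi(u_{k+1}).$$
Integrate in $x$ and sum in $k$. The right side telescopes, and $0\le\int\Phi(u_k)\le\delta\|g\|_1$. ∎

**Lemma 5.** *Write $d_k=d_k^\xi[h]$. Let $Y$ be a measurable set and $\sigma>0$. Assume one of the following.*

*(i) $|d_k|\le\sigma$ for all $k$, and $\sum_{k<k(Q)}\int_Q|d_k|^2\le\sigma^2|Q|$ for every dyadic box $Q$ meeting $Y$.*

*(ii) $\sum_k(|d_k|^2+E_{k+1}|d_k|^2)\le\sigma^2$ on $Y$.*

*Then $|Y\cap\{M_{R,\xi}[h]>C\sigma t\}|\lesssim2^{-t}|R|$ for all $t\ge1$.*

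*Proof.* It suffices to bound the partial sums $\sum_{l\le k<k(R)}d_k$. They form a martingale on $R$ as $l$ decreases.

(i) Let $Q$ meet $Y$. Consider the maximal dyadic boxes $Q'\subset Q$ on which $|\sum_{k(Q')\le k<k(Q)}d_k|>2\sigma$. On each of them this sum is at most $3\sigma$ in modulus. By Doob's inequality their total measure is at most $|Q|/4$. Start from $R$ and iterate inside those $Q'$ that meet $Y$. The boxes of generation $n$ have total measure at most $4^{-n}|R|$. At all other points of $Y\cap R$, every partial sum is at most $3\sigma n$ in modulus.

(ii) Take $\sigma=1$. By treating $\pm\operatorname{Re}d_k$ and $\pm\operatorname{Im}d_k$ separately, it suffices to bound real partial sums from above. For real $v$ we have $e^{v-v^2}\le1+v+v^2$, so
$$E_{k+1}e^{d_k-d_k^2}\le 1+E_{k+1}d_k^2\le\exp(E_{k+1}d_k^2).$$
Hence $\exp\sum_{l\le k<k(R)}(d_k-d_k^2-E_{k+1}d_k^2)$ is a positive supermartingale starting at $1$. Its supremum exceeds $e^t$ on a subset of $R$ of measure at most $e^{-t}|R|$. At all other points of $Y\cap R$, every partial sum is at most $t+1$. ∎

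### The union bound

**Lemma 6.** *Let $n\ge0$ be an integer, $2^{-n}\le\alpha\le1$ and $t\ge0$. Outside a set of measure $O(2^{-m-t}|F|)$,*
$$\mathcal C[h_{2^{-n}}]\lesssim(m+n+t)\sqrt{m\,2^{-n}\alpha}\qquad\text{on }Y=\{f^*\le\alpha\}.$$

*Proof.* Write $h_{2^{-n}}=\sum_{r>n}(h_{2^{1-r}}-h_{2^{-r}})$ and let $h$ be the $r$-th term. It vanishes for $|z|\le2^{-r}$, and $|d_k^a[h]|\lesssim2^{-r}$.

Let $Q$ have scale $s$ and contain a point $x\in Y$. For $k<s-m$, the function $d_k^\xi[h]$ on $Q$ depends only on $f$ in $x+B_{s+2}$. For these $k$ apply Lemma 4 to $g=1_{x+B_{s+2}}e_\xi f$, which has $\|g\|_1\lesssim\alpha|Q|$. Estimate the other $m$ scales trivially. This gives
$$\sum_{k<s}\int_Q|d_k^\xi[h]|^2\lesssim(2^{-r}\alpha+m4^{-r})|Q|.$$
So Lemma 5(i) applies with $\sigma=C\sqrt{m2^{-r}\alpha}$.

Use it for each pair in the family of Lemma 3, with $C'(m+r)+t$ in place of $t$ and $C'$ large. Outside a set of measure $O(2^{-m-r-t}|F|)$ we obtain $\mathcal C[h]\lesssim(m+r+t)\sigma$ on $Y$. Sum over $r>n$. ∎

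*Proof of Proposition 1(a).* Lemma 6 with $n=0$ and $\alpha=1$ controls the large values:
$$|\{\mathcal Cf>Cm^{3/2}(1+t)\}|\lesssim2^{-t}|F|\qquad(t\ge0).\tag{2}$$

For the small values let $\alpha=2^{-n}$. Take a dyadic Calderón–Zygmund decomposition $|f|=g+\sum_Pb_P$. Here $0\le g\le\alpha$, each $b_P$ has mean zero and is supported in the dyadic box $P$, and
$$\sum|P|\lesssim|F|/\alpha,\qquad\sum\|b_P\|_1\lesssim|F|.$$
We have $|(h_1-h_\alpha)(u_k^a)|=(|u_k^a|-\alpha)_+\le\sum_P|\Lambda_{k+j}*b_P|$ for every $a$. Hence
$$\mathcal C[h_1-h_\alpha]\le\sum_P\sum_k(E_k+E_{k+1})\Big(|\nu_k|*\big(|\Lambda_{k+j}*b_P|+|\Lambda_{k+j+1}*b_P|\big)\Big).$$

By (P1), the $(P,k)$ term has $L^1$ norm $\lesssim\min(1,2^{k(P)+m-k})\|b_P\|_1$. It is supported in $P+B_{k(P)}$ if $k\le k(P)-m-2$. So the integral of $\mathcal C[h_1-h_\alpha]$ outside $\bigcup_P(P+B_{k(P)})$ is $O(m|F|)$. Therefore $\mathcal C[h_1-h_\alpha]\le m\alpha$ outside a set of measure $O(|F|/\alpha)$.

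The set $\{f^*>\alpha\}$ also has measure $O(|F|/\alpha)$. Estimating $\mathcal C[h_\alpha]$ by Lemma 6 with $t=0$, we get
$$|\{\mathcal Cf>Cm^{3/2}(n+1)2^{-n}\}|\lesssim2^n|F|\qquad(n\ge0).\tag{3}$$
Integrating the distribution bounds (2) and (3) proves (a). ∎

*Proof of Proposition 1(b).* Put $G_k=\max_a|d_k^a[h_1]|$ and $G^2=\sum_k(G_k^2+E_{k+1}G_k^2)$. Since
$$G_k\le(E_k+E_{k+1})\big(|\theta_{k+j}|*\max_a|\nu_k*(e_af)|\big),$$
the hypothesis gives $\|G\|_2^2\lesssim\gamma^4|F|$.

Let $\delta=2^{-m}$ and apply Lemma 3 to $h=h_1-h_\delta$. Both $|d_k^a[h_\delta]|$ and $M_{R,\xi}[h_\delta]$ are at most $\mathcal C[h_\delta]$. Therefore
$$\mathcal Cf\lesssim m\,\mathcal C[h_\delta]+mG+\max_{\mathcal R}M_{R,\xi}[h_1]+2^{-m},\qquad\sum_{\mathcal R}|R|\le2^{Cm}|F|.$$
Outside a set $Z$ of measure $O(\gamma^2|F|)$, the following three bounds hold.

* $\mathcal C[h_\delta]\lesssim m^{3/2}\gamma$, by Lemma 6 with $n=m$, $\alpha=1$ and $t=0$.
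* $G\le\gamma$, by Chebyshev's inequality.
* $\max_{\mathcal R}M_{R,\xi}[h_1]\lesssim m\gamma$, by Lemma 5(ii) with $Y=\{G\le\gamma\}$, $\sigma=\gamma$ and $t=C'm$.

Thus $\mathcal Cf\lesssim m^{5/2}\gamma$ outside $Z$. With $q=(1+p)/2$, part (a) gives
$$\int(\mathcal Cf)^p\lesssim(m^{5/2}\gamma)^{p-q}\|\mathcal Cf\|_q^q+|Z|^{1/2}\|\mathcal Cf\|_{2p}^p\lesssim m^{5p/2}(\gamma^{p-q}+\gamma)|F|.\qquad∎$$

## 3. One scale

This section takes place in $\mathbb R^2$.

**Lemma 7.** *Let $W$ be a fixed disc. Let $\xi,\eta,\beta:\mathbb R^2\to\mathbb R$ be measurable, with $|\xi|\ge N>0$. Then the set*
$$S=\Big\{(w,t)\in W\times[\tfrac12,2]:\ \Big|\frac{\xi(w)}t+\eta(w)-\beta\big(w+(t,t^2)\big)\Big|\le1\Big\}$$
*has measure $O(N^{-1/1000})$.*

*Proof.* Write $w'=w+(u,2tu-u^2)$, so that $w+(t,t^2)=w'+(t-u,(t-u)^2)$. Let
$$S'=\{(w,t,u):(w,t)\in S,\ (w',t-u)\in S\}.$$
Cauchy–Schwarz in the variable $w+(t,t^2)$ gives $|S|^2\lesssim|S'|$.

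On $S'$, subtract the two inequalities to eliminate $\beta$, and multiply by $(t-u)/(u\xi(w))$. This gives
$$\Big|\frac1t-\frac{\xi(w)-\xi(w')+(t-u)(\eta(w)-\eta(w'))}{u\,\xi(w)}\Big|\le\frac4{N|u|}.\tag{4}$$

Fix $(w,t,u)$ with $u\ne0$. Let $\Sigma$ be the set of $(\sigma,\tau)\in[0,1]^2$ such that
$$(w-(0,2u\sigma),\ t+\sigma+\tau,\ u)\in S'.$$
For each $(\sigma,\tau)$ this substitution preserves measure. So $|S'|=\int|\Sigma|\,dw\,dt\,du$, and the integrand has bounded support.

After the substitution, the new $w$ depends only on $\sigma$. The new $w'$ is $w'_\tau=w'+(0,2u\tau)$, which depends only on $\tau$. Hence the second fraction in (4) is a linear combination, with coefficients depending only on $\sigma$, of the four functions
$$1,\qquad\tau,\qquad\eta(w'_\tau),\qquad\xi(w'_\tau)+\tau\eta(w'_\tau).$$

Suppose $(\sigma_i,\tau_j)\in\Sigma$ for all $1\le i,j\le5$. Then the matrix $\big((t+\sigma_i+\tau_j)^{-1}\big)$ has entries in $[\frac12,2]$ and lies within $O(1/(N|u|))$ of a matrix of rank at most $4$. So its determinant is $O(1/(N|u|))$. By Cauchy's determinant formula,
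$$\prod_{i<j}|\sigma_i-\sigma_j|\,|\tau_i-\tau_j|\lesssim(N|u|)^{-1}.$$

One of these twenty factors is $O((N|u|)^{-1/20})$, so the set of such $10$-tuples has measure $O((N|u|)^{-1/20})$. By Hölder's inequality, applied twice, it has measure at least $|\Sigma|^{25}$. Thus $|\Sigma|\lesssim(N|u|)^{-1/500}$, and integration gives $|S'|\lesssim N^{-1/500}$. ∎

Let $\Gamma(s)=(\sqrt s,s)$. Let $\varphi\in C^1(\mathbb R)$ be supported in $[\frac14,4]$, with $|\varphi|,|\varphi'|\le1$. Define
$$Tf(z)=\sup_{b\in\mathbb R}\Big|\int f(z-\Gamma(s))\,e(bs)\,\varphi(s)\,ds\Big|.$$
Write $\zeta=(\xi,\eta)$ for the frequency variable.

**Proposition 8.** *There is an absolute constant $c\in(0,1)$ such that $\|Tf\|_2\lesssim\lambda^{-c}\|f\|_2$ whenever $\lambda>0$ and $\hat f$ is supported in $\{\lambda\le|\xi|\le2\lambda\}$.*

*Proof.* We may assume $\lambda\ge1$. Put $\rho=\lambda^{-2/3}$ and $\epsilon=\lambda^{-1/100000}$.

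**Step 0: reduction to bounded functions.** Fix $\psi\in C_c^\infty(\mathbb R)$ with $\hat\psi\ne0$ on $[-2,2]$. Then $f=\partial_1f_1$, where $f_1$ is the convolution in the first variable of $\psi(\lambda\,\cdot)$ with a function $g$ satisfying $\|g\|_2\lesssim\|f\|_2$.

We bound the map $g\mapsto Tf$ for arbitrary $g\in L^2$. It enlarges supports by $O(1)$, so we may assume that $g$ is supported in $[0,1]^2$. By (F2) it maps $L^{3/2}$ to $L^3$. After linearizing the supremum and interpolating, it suffices to prove
$$\|Tf\|_1\lesssim\epsilon\qquad\text{when }|g|\le1_{[0,1]^2}.$$
Indeed, the $L^2$ operator norm is then $O(\epsilon^{1/4})$. For such $g$, both $f$ and $Tf$ are supported in a fixed disc, and
$$|f_1|\lesssim\lambda^{-1},\qquad|f|\lesssim1,\qquad|\partial_1f|\lesssim\lambda.$$

**Step 1: replace short arcs by segments.** Let $v_s=\Gamma'(s)=(\frac1{2\sqrt s},1)$. For $\beta\in(\epsilon/\rho)\mathbb Z$ put
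$$H_{s,\beta}(z)=\frac1\rho\int_0^\rho f(z-rv_s)\,e(\beta r)\,dr,$$
$$U_\beta(z)=\int_{1/4}^4\frac1\rho\int_0^\rho|H_{s,\beta}|\big(z-\Gamma(s)-r'v_s\big)\,dr'\,ds.$$
In the integral defining $Tf$, shift $s$ to $s+r+r'$ and average over $r,r'\in[0,\rho]$. Then make three replacements.

* Replace $\varphi(s+r+r')$ by $\varphi(s)$. This costs $O(\rho)$.
* Replace $\Gamma(s+r+r')$ by $\Gamma(s)+(r+r')v_s$. Only the first coordinate changes, so this costs $O(\lambda\rho^2)$.
* Replace $e(br)$ by $e(\beta r)$, with $\beta$ the lattice point nearest to $b$. This costs $O(\epsilon)$.

Therefore $Tf\lesssim\epsilon+\sup_\beta U_\beta$. It remains to show that $\|\sup_\beta U_\beta\|_2\lesssim\epsilon$.

**Step 2: smooth the functions $U_\beta$.** Parseval's identity for Fourier series in $r$ gives, for each $s$,
$$\sum_\beta\|H_{s,\beta}\|_2^2=\epsilon^{-1}\|f\|_2^2\lesssim\epsilon^{-1}.$$
The average in $r'$ is a Fourier multiplier bounded by $\min(1,|\rho\,\zeta\cdot v_s|^{-1})$. Also
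$$\int_{1/4}^4\min(1,|\rho\,\zeta\cdot v_s|^{-2})\,ds\lesssim(\rho|\zeta|)^{-1}.$$
To see this, substitute $\zeta\cdot v_s$ for $s$ if $|\eta|\le2|\xi|$, and use $|\zeta\cdot v_s|\gtrsim|\zeta|$ otherwise. By Cauchy–Schwarz in $s$ and Plancherel,
$$\sum_\beta\int\rho|\zeta|\,|\hat U_\beta(\zeta)|^2\,d\zeta\lesssim\epsilon^{-1}.$$

Let $\tilde U_\beta(z)$ be the average of $U_\beta$ over the disc of radius $\epsilon^3\rho$ about $z$. The multiplier of this average differs from $1$ by $O((\epsilon^3\rho|\zeta|)^{1/2})$. Hence $\sum_\beta\|U_\beta-\tilde U_\beta\|_2^2\lesssim\epsilon^2$, and it suffices to bound $\sup_\beta\tilde U_\beta$.

**Step 3: apply Plancherel locally.** Let $\kappa\in C_c^\infty(\mathbb R^2)$ equal $1$ on the disc of radius $5$ about the origin. Put $\kappa_w=\kappa((\cdot-w)/\rho)$ and $f_w=\kappa_wf$.

The $s$-integrand of $\tilde U_\beta(z)$ involves $H_{s,\beta}$ only within distance $3\rho$ of $w=z-\Gamma(s)$. There we may replace $f$ by $f_w$. Cauchy–Schwarz and Plancherel give
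$$\tilde U_\beta(z)^2\lesssim\frac1{\epsilon^6\rho^2}\int_{1/4}^4\!\int|\hat f_{z-\Gamma(s)}(\zeta)|^2\min\big(1,|\rho(\zeta\cdot v_s-\beta)|^{-2}\big)\,d\zeta\,ds.\tag{5}$$

We have $\|f_w\|_2\lesssim\rho$. Since $f_w=\partial_1(\kappa_wf_1)-f_1\partial_1\kappa_w$, the $L^2$ norm of $\hat f_w$ on $\{|\xi|\le\epsilon^4\lambda\}$ is $\lesssim\epsilon^4\rho+\lambda^{-1}\lesssim\epsilon^4\rho$. So this region contributes $O(\epsilon^2)$ to (5). So does the region $\epsilon^4\rho\,|\zeta\cdot v_s-\beta|\ge1$.

Choose a measurable maximizer $\beta(z)$ of $\tilde U_\beta(z)$. Integrate (5) over a fixed disc containing the supports of all $\tilde U_\beta$, and substitute $z=w+\Gamma(s)$. For a fixed disc $W$ we obtain
$$\big\|\sup_\beta\tilde U_\beta\big\|_2^2\lesssim\epsilon^2+\epsilon^{-6}\int_W\ \sup_{\zeta:\,|\xi|>\epsilon^4\lambda}\Big|\Big\{s\in[\tfrac14,4]:\epsilon^4\rho\,\big|\zeta\cdot v_s-\beta(w+\Gamma(s))\big|<1\Big\}\Big|\,dw.$$

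The supremum may be taken over rational $\zeta$, so some measurable $\zeta(w)$ attains at least half of it. Apply Lemma 7 with $t=\sqrt s$ and $N=\epsilon^8\rho\lambda/2$. The last term is then $\lesssim\epsilon^{-6}(\epsilon^8\lambda^{1/3})^{-1/1000}\le\epsilon^2$. ∎

## 4. Proof of the theorem

### Reduction to a finite maximum

After a rotation of $\mathbb R^D$ we may assume $V=\{a:a_0=0\}$. Fix a nonnegative $\chi\in C_c^\infty((\frac12,2))$ with $\sum_k\chi(2^{-k}r)=1$ for $r>0$. Let $\mu_k$ be the image under $X$ of the measure $K_k(t)\,dt$, where $K_k(t)=K(t)\chi(2^{-k}|t|)$. Then $\mu_k$ has mean zero, total variation $O(1)$, and support in $B_{k+1}$.

Passing from sharp to smooth truncations costs $O(M_{\rm par}f)$. By (F1), continuity in $a$ and monotone convergence, it suffices to bound
$$\mathcal Tf=\max_{a\in A}\max_{I\subset I_0}\Big|\sum_{k\in I}\mu_k*(e_af)\Big|$$
uniformly over finite sets $A\subset V$ and finite intervals $I_0\subset\mathbb Z$. By restricted-type interpolation, it suffices to prove, for every $1<p<\infty$,
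$$\|\mathcal Tf\|_p\lesssim|F|^{1/p}\qquad\text{when }|f|\le1_F.\tag{6}$$

### The single-scale gain in dimension $D$

If $n\in\mathbb Z$ and $\hat g$ is supported in $\{2^n\le2^k|\xi_0|\le2^{n+1}\}$, then
$$\big\|\max_{a\in A}|\mu_k*(e_ag)|\big\|_2\lesssim2^{-cn}\|g\|_2.\tag{7}$$

To prove this, rescale parabolically to $k=0$ and freeze $t'$. Since $a_0=0$, the modulation depends on $t_0$ only through $a_Dt_0^2$. Split the $t_0$-integral by the sign of $t_0$ and by the cutoffs $\chi(2^r|t_0|)$, $r\ge-1$. Substitute $t_0=\pm2^{-r}\sqrt s$ and rescale the $(x_0,x_D)$-plane accordingly.

Each piece becomes $O(2^{-r})$ times an operator $T$ from Section 3, acting at frequency $\lambda=2^{n-r}$. Proposition 8 and Minkowski's inequality in $t'$ give the bound $\sum_{r\ge-1}2^{-r}2^{-c(n-r)}\lesssim2^{-cn}$. This proves (7).

### Decomposition

As $N\to\infty$, convolution with $\sum_{|i|\le N}\theta_{k+i}$ tends to the identity strongly on $L^p$. Insert this expansion three times:
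$$\mu_k=\sum_{i,j,l}\theta_{k+i}*(\mu_k*\theta_{k+l})*\theta_{k+j}.$$
Let $\mathcal T_{ijl}$ be $\mathcal T$ with $\mu_k$ replaced by the $(i,j,l)$ term. That term is symmetric in $i,j,l$. So (6) follows once we find $c'=c'(p)>0$ such that
$$\|\mathcal T_{ijl}f\|_p\lesssim2^{-c'|l|}|F|^{1/p}\qquad\text{for }|i|,|j|\le|l|.\tag{8}$$

Apply (P3) with one large $n$ for all $k\in I_0$. By Minkowski's inequality we may replace convolution with $\theta_{k+i}$ by $\Delta_{k+i}$, at the price of translating $f$. Translating $e_a$ only produces a unimodular constant.

After reindexing by $k+i$, we obtain an operator $\mathcal C$ as in Section 2, up to a constant factor. Its data are
$$\nu_{k+i}=\mu_k*\theta_{k+l}\quad(k\in I_0),\qquad m=2|l|+3,$$
with $j-i$ in place of $j$.

**The case $l\ge0$.** Since $\mu_k$ has mean zero, (P1) gives $\|\mu_k*\theta_{k+l}\|_1\lesssim2^{-l}$. Proposition 1(a) gives (8).

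**The case $l<0$.** Put $\epsilon=2^{l/5}$ and fix a smooth probability density $\phi$ supported in $[-1,1]$. Let $\phi_k$ be the measure on the $x_0$-axis with density $(2^k\epsilon)^{-1}\phi(x_0/(2^k\epsilon))$. Split
$$\nu_{k+i}=\mu_k*\phi_k*\theta_{k+l}+(\mu_k-\mu_k*\phi_k)*\theta_{k+l}=\nu'_{k+i}+\nu''_{k+i}.$$
Both parts are supported in $B_{k+i+m}$ and have $L^1$ norm $O(1)$.

*The first part has $L^1$ norm $O(\epsilon)$.* Rescale to $k=0$. At a cost of $O(\epsilon)$ in total variation, multiply $K_0$ by a smooth cutoff at scale $\epsilon$ that vanishes for $|t_0|\le\epsilon$. Call the result $\tilde K$. The corresponding convolution with $\phi_0$ has density
$$\sum_{t_0=\pm\sqrt{x_D-|x'|^2}}\ \frac1\epsilon\,\phi\Big(\frac{x_0-t_0}\epsilon\Big)\frac{\tilde K(t_0,x')}{2|t_0|},$$
understood as $0$ where $x_D-|x'|^2\le\epsilon^2$.

This function has bounded support and Lipschitz constant $O(\epsilon^{-4})$. Since $\theta_l$ has mean zero and support in $B_{l+1}$, its convolution with this function has $L^1$ norm $O(2^l\epsilon^{-4})=O(\epsilon)$. By Proposition 1(a), the first part contributes $O(m^{3/2}\epsilon|F|^{1/p})$.

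*The second part satisfies the hypothesis of Proposition 1(b).* Since $a_0=0$, convolution with $\phi_k$ commutes with multiplication by $e_a$. Hence
$$\max_{a\in A}|\nu''_{k+i}*(e_af)|\le|\theta_{k+l}|*\max_{a\in A}\big|\mu_k*\big(e_a(f-\phi_k*f)\big)\big|.$$
Let $P_n$ be the Fourier projection to $\{2^n\le|\xi_0|<2^{n+1}\}$. By (7), the $L^2$ norm of the right side is
$$\lesssim\sum_{n\in\mathbb Z}2^{-cn}\min(1,2^n\epsilon)\,\|P_{n-k}f\|_2.$$
By Minkowski's inequality and Plancherel, the $\ell^2$ norm of this in $k$ is $O(\epsilon^c|F|^{1/2})$. So Proposition 1(b) applies with $\gamma=\epsilon^{c/2}\ge2^{-m/2}$. The second part contributes $O(m^{5/2}\gamma^{c_p}|F|^{1/p})$.

Both contributions decay exponentially in $|l|$. This proves (8), and with it the theorem. ∎
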